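\documentclass[a4paper,10pt]{article}
\usepackage[a4paper,total={6in,9.5in}]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,titlesec,enumitem,hyperref}
\setlist{nosep}
\titlelabel{\thetitle.\quad}
\titleformat{\subsubsection}[runin]{\normalfont\bfseries}{\thesubsubsection.}{3pt}{}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{motto}{Motto}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{recollection}[theorem]{Recollection}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Bun}{\mathrm{Bun}}
\newcommand{\rot}{\mathrm{rot}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
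\newcommand{\cR}{\mathcal{R}}
\newcommand{\Ktop}{K^{\mathrm{top},0}_{T\times\Gm^{\rot}}(\Gr;\C)}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\RG}{R\Gamma}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}

\title{Perfect complexes on the affine Grassmannian\\ and the decompletion of its equivariant $K$-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study perfect complexes of bounded Tor-amplitude on the affine Grassmannian of an almost simple, simply connected complex group $G$. We prove that every such torus-equivariant complex has a unique finite filtration with graded pieces $\cL^k\otimes A_k$. Here $\cL$ generates the Picard group, and only finitely many characters of the torus occur in the fibers of $A_k$. It follows that the classes of bounded complexes span, in equivariant topological $K$-theory, exactly L\"owit's uncompleted affine blowup algebra with $\cL^{\pm1}$ adjoined. This realizes his decompletion from algebraic $K$-theory. The filtration descends to the moduli stack $\Bun_G$ of any smooth projective curve, and we deduce that every bounded perfect complex on $\Bun_G$ has finite-dimensional cohomology.
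\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Aims of this paper}

Let $G$ be an almost simple, simply connected group over $\C$, with maximal torus $T$, Weyl group $W$ and affine Grassmannian $\Gr$. Confirming a conjecture of Bezrukavnikov, L\"owit \cite{Low26} showed that $\Ktop$ is a completion of the affine blowup algebra
\begin{equation}\label{eq:R}
\cR=\C[T\times\Gm^{\rot}\times T\sslash W]\big[\,b_{j,\ell}\mid 1\le j\le \operatorname{rk}G,\ \ell\ge1\big],
\qquad b_{j,\ell}=\frac{e_j(x^\ell)-e_j(y^\ell)}{1-q^\ell}.
\end{equation}
Here $(x,q,y)$ are the coordinates and the $e_j$ are the fundamental characters. He asked whether the uncompleted ring $\cR$ comes from algebraic $K$-theory. He also pointed out an obstacle: the ample generator $\cL$ of the Picard group does not lie in $\cR$.

Behind this lies a more basic question: what do perfect complexes on $\Gr$ look like? We prove a structure theorem for them, which shows that $\cL$ is the only obstacle. The theorem also has a global consequence for moduli of bundles.

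\subsubsection{The level decomposition.}
Call a perfect complex on $\Gr$ \emph{bounded} if its Tor-amplitude lies in one finite interval over the whole of $\Gr$. We put no condition on the dimensions of its fibers. Write $\Perf^b(\Gr/T)$ for the category of bounded $T$-equivariant complexes. Such a complex has \emph{level zero} if only finitely many characters of $T$ occur in its fibers at the infinitely many $T$-fixed points. Let $\cA$ be the subcategory of these.

\begin{motto}
On a bounded complex, all growth of weights comes from powers of $\cL$.
\end{motto}

\begin{theorem}\label{thm:A}
Every $E\in\Perf^b(\Gr/T)$ has a unique finite filtration
\[
0\to\dots\to E_{\ge k+1}\to E_{\ge k}\to\dots\to E
\qquad\text{with}\qquad E_{\ge k}/E_{\ge k+1}\simeq\cL^k\otimes A_k,\quad A_k\in\cA .
\]
If $E$ has Tor-amplitude in some interval, then so does each $A_k$. Moreover, $\RHom(\cL^k\otimes A,\cL^{k'}\otimes A')=0$ for $A,A'\in\cA$ and $k>k'$. Thus we have a semiorthogonal decomposition
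\[
\Perf^b(\Gr/T)=\langle\,\dots,\ \cL^{-1}\otimes\cA,\ \cA,\ \cL\otimes\cA,\ \dots\rangle .
\]
The same holds $T\times\Gm^{\rot}$-equivariantly, where level zero still refers to the $T$-weights only.
\end{theorem}
\begin{proof}
\S\ref{sec:level}; Theorem \ref{thm:existence} and Propositions \ref{prop:vanishing} and \ref{prop:equivariance}.
\end{proof}

\subsubsection{Algebraic $K$-theory as decompletion.}
Passing to Grothendieck groups answers L\"owit's question.

\begin{motto}
The affine blowup records the complexes of level zero. The completion is what one gets by letting the amplitude grow.
\end{motto}

\begin{theorem}\label{thm:B}
The image of
\[
K_0\big(\Perf^b(\Gr/T\times\Gm^{\rot})\big)\otimes\C\longrightarrow\Ktop
\]
is the Laurent polynomial ring $\cR[\cL^{\pm1}]=\bigoplus_{k\in\Z}\cL^k\cR$. The classes of level zero complexes span exactly $\cR$.
\end{theorem}
\begin{proof}
\S\ref{sec:K}.
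\end{proof}

\subsubsection{Finiteness of cohomology on $\Bun_G$.}
Let $\Bun_G$ be the stack of $G$-bundles on a smooth connected projective curve. It is not quasi-compact, so bounded Tor-amplitude is again a nontrivial condition.

\begin{theorem}\label{thm:C}
Every bounded perfect complex $E$ on $\Bun_G$ has a unique finite filtration with graded pieces $\cL^k\otimes A_k$, ordered as in Theorem \ref{thm:A}, such that only finitely many characters of $T$ occur in the fibers of $A_k$ at $T$-bundles. Furthermore,
\[
\dim\bigoplus_i H^i(\Bun_G,E)<\infty .
\]
In particular, $\RHom(E,E')$ is finite-dimensional for any two bounded perfect complexes.
\end{theorem}
\begin{proof}
\S\ref{sec:bun}.
\end{proof}

As $\Bun_G$ is smooth, this applies to all coherent sheaves of bounded projective dimension. Examples are vector bundles and structure sheaves of irreducible Cohen--Macaulay closed substacks.

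\begin{remark}
Boundedness cannot be dropped. The structure sheaves of opposite Schubert varieties give a topological basis of equivariant $K$-theory (compare \cite{KS09}). Any infinite integral combination of them is the class of a locally finite direct sum. Similarly, on $\Bun_{SL_2}(\mathbb P^1)$ the sum of the structure sheaves of the closures of all strata is a coherent sheaf with infinite-dimensional $H^0$.
\end{remark}

\begin{remark}
We determine the image of the map in Theorem \ref{thm:B}, but not its kernel. We also do not decide whether tautological complexes generate the level zero category, or whether Theorem \ref{thm:A} has an analogue without $T$-equivariance.
\end{remark}

\subsection{Related work}
Theorem \ref{thm:A} belongs with the Babylonian tower theorem of Barth--Van de Ven, Tyurin and Sato, by which vector bundles on $\mathbb P^\infty$ split into line bundles. See \cite{PT14} for references and for extensions to ind-Grassmannians. Those arguments rely on finite rank. A bounded complex on $\Gr$ can have fibers of unbounded dimension, and this is necessary to represent the classes $b_{j,\ell}$.

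Earlier results on $\Gr$ and $\Bun_G$ concern particular complexes. Kashiwara and Shimozono \cite{KS09} represent the structure sheaves of Schubert varieties in the thick affine flag manifold by polynomials with denominators $1-q^\ell$. Theorem \ref{thm:B} gives such a representation on $\Gr$ for every bounded complex. Teleman \cite{Tel00} and Teleman--Woodward \cite{TW09} prove finiteness of cohomology on $\Bun_G$ for products of line bundles and Atiyah--Bott complexes, whose weights are known explicitly. The new point in Theorem \ref{thm:C} is that the weight estimates they need hold for the graded pieces of every bounded complex.

Our tools are holomorphic Morse inequalities \cite{Wit84,Wu03,Tel00}, the Beilinson--Drinfeld Grassmannian \cite{Zhu17} and Beilinson's resolution of the diagonal \cite{Bei78}.

\subsection{Plan of the paper}
In \S\ref{sec:prelim} we fix notation and recall the Morse inequalities.

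In \S\ref{sec:growth} we work along a single root. Bounded amplitude means that an extreme weight at a fixed point can only cancel against nearby fixed points. This forces the weights to grow linearly, with integral slope.

In \S\ref{sec:level} we prove Theorem \ref{thm:A}. We spread a complex out over the Beilinson--Drinfeld Grassmannian and restrict it to a large product of projective lines. There the top level is separated from the others by a gap in cohomological degree, and a truncation splits it off.

In \S\ref{sec:K} and \S\ref{sec:bun} we deduce Theorems \ref{thm:B} and \ref{thm:C}.

\section{Weights and perfect complexes}\label{sec:prelim}

\subsection{Conventions}

\subsubsection{The affine Grassmannian.}
We refer to \cite{Kum02,Zhu17}. The ind-scheme $\Gr$ is reduced and is the union of the Schubert varieties $\Gr_{\le\mu}$. These are Cohen--Macaulay and have rational singularities. The $T$-fixed points are the $t^\lambda$ for $\lambda$ in the coroot lattice $X_\bullet$. We linearize $\cL$ trivially at $t^0$. Its $T$-weight at $t^\lambda$ is then $\kappa(\lambda)$, where $\kappa\colon X_\bullet\to X^\bullet$ is, up to a global sign, the normalized invariant form. In particular, $\kappa(\alpha^\vee)=\pm\alpha$ for every long root $\alpha$. In simply laced type all roots count as long.

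\subsubsection{Perfect complexes.}
A perfect complex on an ind-scheme is a compatible system of perfect complexes on its closed subschemes. Fibers are derived, and amplitude means Tor-amplitude. After a shift, we always take the amplitude of a bounded complex to be in $[-a,0]$. We write $E_\lambda$ for the fiber at $t^\lambda$, and $\wt(E,\lambda)$ for the set of $T$-weights of $H^\bullet(E_\lambda)$.

A nonempty closed $T$-stable subset of a projective $T$-variety contains a fixed point. Hence vanishing of the cohomology of the fibers in a given degree can be tested at fixed points. We also use that a $T$-stable projective subvariety of $\Gr$ of dimension $d$ has at least $d+1$ fixed points.

\subsubsection{Strings.}\label{sec:strings}
Let $\gamma$ be a root and $T_\gamma=(\ker\gamma)^\circ$. A \emph{$\gamma$-string} is a coset $\Lambda\in X_\bullet/\Z\gamma^\vee$. The loop group of the root subgroup $SL_2\subset G$ has an orbit $\Gr_\Lambda\subset\Gr$ with fixed points $t^\lambda$, $\lambda\in\Lambda$. This orbit is closed, and $T_\gamma$ acts trivially on it. We identify it with the space of lattices of a given volume in $\C(\!(t)\!)^2$.

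Any $N+1$ consecutive points of $\Lambda$ are the fixed points of an $N$-dimensional Schubert variety of $\Gr_\Lambda$. It consists of the sublattices of colength $N$ in a $T$-fixed lattice $V_0$. It is resolved by the \emph{tower} of chains $V_0\supset V_1\supset\dots\supset V_N$ with steps of colength one, which is an iterated $\mathbb P^1$-bundle.

\subsection{Supports}

\begin{lemma}\label{lem:support}
Let $P$ be a perfect complex of amplitude in $[-a,0]$ on a Schubert variety. If $P$ vanishes on all Iwahori orbits of dimension at most $a$, then $P=0$.
\end{lemma}
\begin{proof}
Take an orbit closure $X$ which is minimal with $P|_X\neq0$. The support of $P|_X$ is projective and lies in the open cell, so it is finite. By the Auslander--Buchsbaum formula, a nonzero complex with finite support on a smooth variety of dimension $d$ has amplitude of length at least $d$. Hence $\dim X\le a$.
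\end{proof}

\begin{lemma}\label{lem:transversal}
Let $E\in\Perf^b(\Gr_\Lambda/T)$ for a $\gamma$-string $\Lambda$. The sets $\wt(E,\lambda)$, $\lambda\in\Lambda$, lie within bounded distance of the line $\mathbb R\gamma$.
\end{lemma}
\begin{proof}
Decompose $E$ according to the characters of $T_\gamma$. By Lemma \ref{lem:support} for $SL_2$, every nonzero summand is nonzero on one fixed projective variety. So only finitely many characters of $T_\gamma$ occur.
\end{proof}

\begin{lemma}\label{lem:far}
Let $E\in\Perf^b(\Gr_\Lambda/T)$. Suppose that $H^\bullet(E_\lambda)$ lies in a given interval of degrees, possibly empty, for all but finitely many $\lambda\in\Lambda$. Then $E$ has amplitude in that interval.
\end{lemma}
\begin{proof}
Let $m$ be the largest degree such that $H^m(E_\lambda)\ne0$ for some $\lambda$. On any Schubert variety through this $t^\lambda$, the complex $E$ is given near $t^\lambda$ by free modules of ranks $b_i=\dim H^i(E_\lambda)$. The locus where $H^m$ of the fiber is nonzero is thus locally the locus where a $b_m\times b_{m-1}$ matrix is not surjective. Its codimension at $t^\lambda$ is at most $b_{m-1}$, whichever Schubert variety we take. This locus is closed, $T$-stable and of unbounded dimension, so it contains infinitely many fixed points. Hence $m$ lies in the given interval. For the smallest degree, apply this to $E^\vee$.
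\end{proof}

\subsection{Holomorphic Morse inequalities}

\begin{recollection}[\cite{Wit84,Wu03,Tel00}]\label{rec:morse}
Let $\Gm$ act on a smooth projective variety $Y$, and let $P$ be an equivariant perfect complex. Take the Bia{\l}ynicki-Birula decomposition for which functions on the strata have nonnegative weights. Let $Y_0$ be a fixed component, whose stratum has codimension $i$. Local cohomology of $P$ along this stratum has a filtration, finite in each weight, with associated graded
\[
\RG\big(Y_0,\ P|_{Y_0}\otimes\operatorname{Sym}(N_1^\vee)\otimes\operatorname{Sym}(N_2)\otimes\det N_2\big)[-i].
\]
Here $N_1$ is the normal bundle of $Y_0$ in the stratum and $N_2$ is the normal bundle of the stratum. Both $N_1^\vee$ and $N_2$ have positive weights. These local cohomology groups form a spectral sequence converging to the cohomology of $Y$, or of any open union of strata. For the opposite decomposition all signs are reversed.
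\end{recollection}

Call $Y$ \emph{cubical} of dimension $N$ if its fixed points are points $y_I$ indexed by $I\subseteq\{1,\dots,N\}$, and if the cotangent space at $y_I$ has weight $-1$ with multiplicity $|I|$ and weight $+1$ with multiplicity $N-|I|$. We allow all weights to be rescaled by a common factor. Write $w_-(P,I)$ and $w_+(P,I)$ for the smallest and largest weight of the fiber at $y_I$. They are $+\infty$ and $-\infty$ if the fiber vanishes.

\begin{lemma}\label{lem:morse}
Let $Y$ be cubical and let $P$ have amplitude in $[-a,0]$.
\begin{enumerate}
\item[(i)] If $w$ is a weight of $H^m(Y,P)$, there are $I,I'$ with $|I|$ and $N-|I'|$ in $[m,m+a]$ such that
\[
w_-(P,I)+|I|\ \le\ w\ \le\ w_+(P,I')-(N-|I'|).
\]
\item[(ii)] If $H^{\le0}(Y,P)=0$, then $w_-(P,\emptyset)\ge\min_{1\le|I|\le a+1}\big(w_-(P,I)+|I|\big)$. The symmetric statement holds for $w_+$ at the opposite vertex.
\end{enumerate}
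\end{lemma}
\begin{proof}
In the first spectral sequence, $y_I$ contributes in degrees $[|I|-a,|I|]$ and in weights at least $w_-(P,I)+|I|$. This and the opposite spectral sequence give (i). The open cell contributes a class of weight $w_-(P,\emptyset)$ in some degree $\le0$, and no differential arrives there. Under the assumption of (ii), this class must map nontrivially to a term of degree $\le1$ belonging to some $I\neq\emptyset$. Then $|I|\le a+1$.
\end{proof}

\section{Growth of weights along a root}\label{sec:growth}

\subsection{Heights and levels}
Fix a long root $\alpha$. The \emph{height} of a character $\chi$ is $\langle\chi,\alpha^\vee\rangle/\langle\kappa(\alpha^\vee),\alpha^\vee\rangle$. The \emph{position} of $\lambda\in X_\bullet$ is the height of $\kappa(\lambda)$, which equals $\langle\alpha,\lambda\rangle/2$. We label the points of an $\alpha$-string $\Lambda$ by their positions $n$, which run over $\Z$ or $\frac12+\Z$.

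Let $X_{[l,r]}\subset\Gr_\Lambda$ be the Schubert variety with fixed points $l,l+1,\dots,r$. Its tower is cubical for the grading by height, and $y_I$ maps to the point $l+|I|$. Pullback to the tower does not change the cohomology of a perfect complex.

In this section $E\in\Perf^b(\Gr_\Lambda/T)$ has amplitude in $[-a,0]$. We write $w_-(n)$ and $w_+(n)$ for the smallest and largest height of its fiber at $n$.

\begin{definition}
Let $\sigma\in\mathbb R$. We say that $E$ has \emph{level $\le\sigma$ on $\Lambda$} if there is a constant $C$ with
\[
w_-(n)\ge\sigma n-C\quad\text{for }n\le0,\qquad w_+(n)\le\sigma n+C\quad\text{for }n\ge0 .
\]
It has \emph{level $\ge\sigma$ on $\Lambda$} if $E^\vee$ has level $\le-\sigma$ on $\Lambda$.
\end{definition}

Tensoring with $\cL$ raises these bounds by one.

\begin{lemma}\label{lem:neighbors}
If $H^{\le0}(X_{[l,r]},E\otimes\cL^{-1})=0$, then
\[
w_-(l)\ge\min_{1\le i\le a+1}w_-(l+i)\qquad\text{and}\qquad w_+(r)\le\max_{1\le i\le a+1}w_+(r-i).
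\]
In particular, if this vanishing holds on $X_{[-n,n]}$ for all $n\gg0$, then $E$ has level $\le0$ on $\Lambda$.
\end{lemma}
\begin{proof}
For $P=E\otimes\cL^{-1}$ on the tower we have $w_-(P,I)+|I|=w_-(l+|I|)-l$. Now apply Lemma \ref{lem:morse}(ii), and argue symmetrically at $r$. The last assertion follows by induction on $n$.
\end{proof}

\subsection{Linear growth with integral slope}

\begin{proposition}\label{prop:linear}
There is an integer $k$ such that $E$ has level $\le k$ on $\Lambda$.
\end{proposition}
\begin{proof}
By Lemma \ref{lem:neighbors}, it suffices to find one $k$ with $H^{\le0}(X_{[-n,n]},E\otimes\cL^{-k-1})=0$ for all $n\gg0$.

Write $X_{[-n,n]}$ as the variety of sublattices $V\subset V_0^{(n)}$ of colength $2n$, where $V_0^{(n+1)}=t^{-1}V_0^{(n)}$. Let $B_n$ be the variety of sublattices $V'\subset V_0^{(n)}$ of colength $2n-a-1$, so that $B_n\subset B_{n+1}$. Consider the variety of pairs $V\subset V'$. It has rational singularities and maps birationally onto $X_{[-n,n]}$. Its projection $\pi$ to $B_n$ is a locally trivial fibration whose fibers are Cohen--Macaulay of dimension $a+1$. So the cohomology in question is that of the perfect complex
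\[
P=R\pi_*(E\otimes\cL^{-k-1})
\]
on $B_n$. This complex has amplitude $\ge-a$, and its formation commutes with restriction from $B_{n+1}$ to $B_n$.

Fix $n_0$ such that $B_{n_0}$ has at least $a+1$ fixed points. By relative Serre vanishing, we can choose $k$ so that $R\pi_*(E^\vee\otimes\omega_\pi\otimes\cL^{k+1})$ lies in degrees $\le a$ on $B_{n_0}$. By duality, the fibers of $P$ over $B_{n_0}$ then lie in degrees $\ge1$.

For $n\ge n_0$, let $Z\subset B_n$ be the locus where the fiber of $P$ has cohomology in degrees $\le0$. It is closed and $T$-stable, and it misses at least $a+1$ of the $\dim B_n+1$ fixed points. So it has codimension at least $a+1$. As $B_n$ is Cohen--Macaulay, we get $H^{\le0}_Z(B_n,P)=0$. Also $H^{\le0}(B_n-Z,P)=0$ by the definition of $Z$. Hence $H^{\le0}(B_n,P)=0$.
\end{proof}

\begin{proposition}\label{prop:integral}
Let $k\in\Z$. If $E$ has level $\le\sigma$ on $\Lambda$ for some $\sigma<k+1$, then it has level $\le k$ on $\Lambda$.
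\end{proposition}
\begin{proof}
We may assume $k=0$. Let $n>a$. By Lemma \ref{lem:morse}(i), a height $w$ in $H^{\le0}(X_{[-n,n]},E\otimes\cL^{-1})$ satisfies
\[
(1-\sigma)(n-a)-C\le w\le-(1-\sigma)(n-a)+C.
\]
This is impossible for $n\gg0$, so Lemma \ref{lem:neighbors} applies.
\end{proof}

\begin{proposition}[Maximum principle]\label{prop:max}
Suppose that the heights of $E$ on $\Lambda$ are bounded. Then for any $\nu\in\Lambda$, all weights of $E$ on $\Lambda$ lie in the convex hull of $\bigcup_{i=0}^a\wt(E,\nu+i\alpha^\vee)$.
\end{proposition}
\begin{proof}
After decomposing $E$ under $T_\alpha$, it suffices to prove this for heights. Suppose they lie in $[-C,C]$. By Lemma \ref{lem:morse}(i), the heights in $H^\bullet(X_{[l,r]},E\otimes\cL^{-1})$ lie between $-C-l$ and $C-r$. So this cohomology vanishes once $r-l>2C$.

By Lemma \ref{lem:neighbors}, every $w_-(n)$ is therefore at least the minimum of $w_-$ over the next $a+1$ points to the right. Every $w_+(n)$ is at most the maximum of $w_+$ over the next $a+1$ points to the left. Applying this to $E^\vee$ gives both statements with left and right exchanged. Now iterate these inequalities in the direction of the given $a+1$ consecutive points.
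\end{proof}

\section{The level decomposition}\label{sec:level}

From now on $E\in\Perf^b(\Gr/T)$ has amplitude in $[-a,0]$. Until \S\ref{sec:roots}, strings are $\alpha$-strings for the fixed long root $\alpha$.

\subsection{Spreading out}
No factorization structure is given on $E$. The following weak substitute always exists.

\begin{proposition}\label{prop:spread}
There are $T$-equivariant perfect complexes $E^{(N)}$ on $\Gr\times\Gr^N$, for $N\ge0$, of amplitude in $[-a,0]$, such that:
\begin{enumerate}
\item[(i)] $E^{(0)}\simeq E$, and the restriction of $E^{(N+1)}$ to $\Gr\times\Gr^N\times\{t^0\}$ is $E^{(N)}$;
\item[(ii)] the weights of $E^{(N)}$ at $(t^{\lambda_0},\dots,t^{\lambda_N})$ belong to $\wt(E,\lambda_0+\dots+\lambda_N)$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $\mathcal G_N\to\operatorname{Spec}\C[[s]]$ be the Beilinson--Drinfeld Grassmannian of $G$-bundles on $\mathbb A^1$ trivialized away from the points $0,s,2s,\dots,Ns$. It is ind-projective, and its generic fiber is $\Gr^{N+1}$ over $\C(\!(s)\!)$. Over $\C[s]/s^n$ the complement of these points is the complement of $0$. So $\mathcal G_N$ becomes the constant family $\Gr$ there, and $E$ defines a complex on the formal completion of $\mathcal G_N$.

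For a $T$-stable closed subscheme $\mathcal Z\subset\mathcal G_N$ which is flat and projective over $\C[[s]]$, we have
\[
\Perf(\mathcal Z/T)\simeq\lim_n\Perf\big((\mathcal Z\otimes\C[s]/s^n)/T\big).
\]
This is Grothendieck's existence theorem in its form for linearly reductive quotients \cite[\S4.2]{HLP23}. Apply it to the closures of the varieties $(\Gr_{\le\mu})^{N+1}$. The resulting complexes have amplitude in $[-a,0]$, since this is an open condition which holds on the special fiber. Their generic fibers define $E^{(N)}$ over the algebraic closure $\Omega$ of $\C(\!(s)\!)$.

Property (i) follows from the embeddings $\mathcal G_N\subset\mathcal G_{N+1}$. The $T$-bundle with modification $\lambda_j$ at $js$ gives a $T$-fixed section of $\mathcal G_N$. It has generic value $(t^{\lambda_0},\dots,t^{\lambda_N})$ and special value $t^{\lambda_0+\dots+\lambda_N}$. So (ii) follows by semicontinuity.

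Finally, $E$ is given by countably many data of finite type. It is thus defined over a countable algebraically closed subfield $k_0\subset\C$. The fields $\Omega$ and $\C$ are algebraically closed of the same transcendence degree over $k_0$. Transport the $E^{(N)}$ along a $k_0$-isomorphism $\Omega\cong\C$.
\end{proof}

\subsection{Splitting off the top level}

\begin{proposition}\label{prop:split}
Let $Z\subseteq\Gr$ be an increasing union of $T$-stable projective subvarieties which contains $\Gr_\Lambda$ for every string $\Lambda$ that it meets. Suppose that $E$ has level $\le k$ on all these strings, where $k\in\Z$. Then there is a triangle $F\to E|_Z\to Q$ of $T$-equivariant perfect complexes of amplitude in $[-a,0]$ such that, on each of these strings:
\begin{enumerate}
\item[(i)] $F\otimes\cL^{-k}$ has bounded heights;
\item[(ii)] $Q$ has level $\le k-1$;
\item[(iii)] $E_\lambda\simeq F_\lambda\oplus Q_\lambda$ for all but finitely many $\lambda$.
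\end{enumerate}
In particular, $F$ vanishes on $\Gr_\Lambda$ if and only if $E$ has level $\le k-1$ on $\Lambda$.
\end{proposition}

The proof takes up this subsection. We may assume $k=0$. Fix complexes $E^{(N)}$ as in Proposition \ref{prop:spread}.

\subsubsection{Cubes.}
In the $j$-th factor of $\Gr^N$ take the projective line $X_{[0,1]}$ if $j$ is odd, and $X_{[-1,0]}$ if $j$ is even. Both refer to the string $\Z\alpha^\vee$. A \emph{cube} $Y$ is the product of finitely many of these lines, with all other coordinates equal to $t^0$. It has the base point $o=(t^0,t^0,\dots)$. By restriction we get a complex $E_Y$ on $\Gr\times Y$, which equals $E$ on $\Gr\times\{o\}$.

From now on let $N=\dim Y$. The variety $Y$ is cubical, and $y_I$ is the vertex whose coordinates in $I$ are right endpoints and whose other coordinates are left endpoints. Let $\cO(-e_j)$ be the ideal sheaf of the left endpoint in the $j$-th factor, and put $e_J=\sum_{j\in J}e_j$. Then $\cO(-e_J)$ has height $|J-I|$ at $y_I$.

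Let $S\subset Z$ be a $T$-stable projective subvariety. For a complex $P$ on $S\times Y$, put
\[
M_J(P)=R\mathrm{pr}_{S*}\big(P(-e_J)\big).
\]
The Koszul resolution of $o$ gives the following.
\begin{itemize}
\item[$(*)$] The restriction of $P$ to $S\times\{o\}$ is an iterated extension of the complexes $M_J(P)[|J|]$, with heights lowered by the number of even indices in $J$.
\end{itemize}

\subsubsection{A gap in cohomology.}
Only finitely many strings meet $S$. By our hypothesis and Proposition \ref{prop:linear} for $E^\vee$, there are integers $C\ge0$ and $D\ge1$ such that on all of them
\begin{equation}\label{eq:bounds}
w_-(n)\ge-C-D\max(n,0),\qquad w_+(n)\le C+D\max(-n,0).
\end{equation}
Put $c=2C$. Let $t^\lambda\in S$. Let $l$ be the position of $\lambda$ minus the number of even factors of $Y$, and let $r=l+N$. By Proposition \ref{prop:spread}(ii), the heights of $E_Y$ at $(t^\lambda,y_I)$ are among those of $E$ at position $l+|I|$. Call $R=\min(-l,r)$ the \emph{radius} of $Y$ at $\lambda$.

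Let $w$ be a height in $H^m(M_J(E_Y)_\lambda)$. By Lemma \ref{lem:morse}(i), there are $I,I'$ with $|I|$ and $i'=N-|I'|$ in $[m,m+a]$ such that
\begin{equation}\label{eq:cube}
w_-(l+|I|)+|I\cup J|\ \le\ w\ \le\ w_+(r-i')+|J-I'|-i' .
\end{equation}
Note that $|J-I'|\le i'$. If $m\le R-a$, then $l+|I|\le0\le r-i'$, and \eqref{eq:bounds} gives $\max(m,|J|)-C\le w\le C$. We conclude:
\begin{itemize}
\item[$(**)$] For $m\le R-a$, the group $H^m(M_J(E_Y)_\lambda)$ vanishes unless $m\le c$ and $|J|\le c$. Its heights lie in $[-C,C]$.
\end{itemize}

\subsubsection{The truncation.}
Call $Y$ \emph{wide} if its radius is at least $c+a+1$ at all fixed points of $S$. In this case no fiber of any $M_J(E_Y)$ has cohomology in degree $c+1$. Hence $\tau_{\le c}M_J(E_Y)$ is perfect of amplitude $\le c$, and $\tau_{>c}M_J(E_Y)$ is perfect of amplitude $\ge c+2$.

The bundle $\mathcal T=\bigoplus_J\cO(e_J)$ is tilting on $Y$ by \cite{Bei78}. So $P\mapsto\bigoplus_JM_J(P)$ is an equivalence from the bounded derived category of equivariant coherent sheaves on $S\times Y$ to that of equivariant coherent $\cO_S\otimes\End(\mathcal T)$-modules. Truncating at degree $c$ in the latter category gives a triangle
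\[
F_Y\to E_Y|_{S\times Y}\to Q_Y .
\]
Its terms are perfect, by the resolution of the diagonal of $Y$. It is the unique triangle for which all $M_J(F_Y)$ have amplitude $\le c$ and all $M_J(Q_Y)$ have amplitude $>c$. This characterization gives three compatibilities.
\begin{enumerate}
\item[(a)] The triangle commutes with restriction to $T$-stable subvarieties of $S$.
\item[(b)] It commutes with restriction to a wide subcube $Y'\subset Y$. We may assume that $Y'$ omits a single factor $j$. Then $M_J(P|_{S\times Y'})$ is the cone of a map $M_{J\cup\{j\}}(P)\to M_J(P)$, up to a character twist of the source. This cone has amplitude $\le c$ for $P=F_Y$ and amplitude $\ge c+1$ for $P=Q_Y$.
\item[(c)] It does not change if we enlarge $C$ and $D$, provided that $Y$ is wide for the new constants. This follows from $(**)$.
\end{enumerate}
Any two cubes lie in a third. So the restriction of the triangle to $S\times\{o\}$ is independent of $Y$, $C$ and $D$, and is compatible with enlarging $S$. Exhausting $Z$, we obtain $F\to E|_Z\to Q$.

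\subsubsection{The weights of the two terms.}
Fix a string $\Lambda$ meeting $Z$, and constants $C,D$ for which \eqref{eq:bounds} holds on $\Lambda$. By (a)--(c), we may compute $F_\lambda$ and $Q_\lambda$ for any $\lambda\in\Lambda$ using $S=\{t^\lambda\}$, these constants, and any wide cube.

By $(*)$ and $(**)$, the fiber $F_\lambda$ has heights in $[-3C,C]$ and cohomology in degrees $[-a-c,c]$. This proves (i), and shows that $F$ and $Q$ are bounded on $\Gr_\Lambda$.

Now let $\lambda$ have position $-n$ with $n\gg0$. Choose $Y$ with odd factors only, so that $l=-n$, and with $|r-\frac n{D+1}|\le1$. This cube is wide, of radius $r$. By $(*)$, a height $w$ of $Q_\lambda$ occurs in some $H^m(M_J(E_Y)_\lambda)$ with $m>c$. By $(**)$ we have $m>r-a$. Take $I$ as in \eqref{eq:cube}, so that $|I|\ge m$.
\begin{itemize}
\item If $|I|\le n$, then $w\ge|I|-C\ge r-a-C$.
\item If $|I|>n$, then $w\ge n-C-Dr$, since $l+|I|\le r$.
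\end{itemize}
In both cases $w\ge\frac n{D+1}-C'$, with $C'$ independent of $n$.

At position $n\gg0$ we argue symmetrically, with even factors only. There $(*)$ lowers heights by $|J|$, so the upper bound in \eqref{eq:cube} becomes at most $w_+(r-i')-i'$. We get heights at most $-\frac n{D+1}+C'$.

Thus $Q$ has level $\le-\frac1{D+1}$ on $\Lambda$. By Proposition \ref{prop:integral} it has level $\le-1$, which is (ii). For all but finitely many $\lambda$, the fibers $F_\lambda$ and $Q_\lambda$ have no common weight. This gives (iii). Lemma \ref{lem:far} now shows that $F$ and $Q$ have amplitude in $[-a,0]$ at all fixed points, hence everywhere.

Finally, suppose that $E$ has level $\le-1$ on $\Lambda$. By (i) and (iii), almost all $F_\lambda$ vanish, so $F=0$ on $\Gr_\Lambda$ by Lemma \ref{lem:far}. The converse follows from (ii). This completes the proof of Proposition \ref{prop:split}.\qed

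\subsection{All strings at once}

\begin{lemma}\label{lem:uniform}
There is an integer $k_0$ such that $E$ has level $\le k_0$ on every string.
\end{lemma}
\begin{proof}
Let $X_0=\Gr_{\le\mu_0}$ contain all Iwahori orbits of dimension at most $a$. By Proposition \ref{prop:linear}, some $k_0$ bounds the level on the finitely many strings meeting $X_0$. Let $X=\Gr_{\le\mu}$ contain $X_0$, and suppose that $k>k_0$ bounds the level on the strings meeting $X$. We show that $k-1$ does too. The lemma then follows by descending induction on $k$.

Let $H$ be the loop group of the root subgroup $SL_2$ of $\alpha$, and put $Z=H\cdot X$. This is an increasing union of $T$-stable projective varieties. If $Z$ meets $\Gr_\Lambda$, then it contains it. In that case $X\cap\Gr_\Lambda$ is nonempty and so contains a fixed point. Hence $Z$ and $X$ meet the same strings.

Apply Proposition \ref{prop:split} to $Z$ and $k$. As $k>k_0$, the complex $F$ vanishes at all fixed points of $H\cdot X_0$, hence on $H\cdot X_0$. For each $h\in H(\C)$, Lemma \ref{lem:support} then shows that $h^*F$ vanishes on $X$. So $F=0$, and $E$ has level $\le k-1$ on the strings meeting $X$.
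\end{proof}

\subsection{All roots at once}\label{sec:roots}

\begin{lemma}\label{lem:roots}
Let $A\in\Perf^b(\Gr/T)$ have amplitude in $[-a,0]$ and bounded heights on each $\alpha$-string. Then $A$ has level zero. More precisely, there is a finite set $\Pi\subset X_\bullet$, depending only on $G$ and $a$, such that all weights of $A$ lie in the convex hull of $\bigcup_{\nu\in\Pi}\wt(A,\nu)$.
\end{lemma}
\begin{proof}
Call a long root $\beta$ \emph{good} if $A$ has finitely many weights on each $\beta$-string. By Proposition \ref{prop:max}, $\alpha$ is good.

Let $\gamma$ be a root such that $\beta=s_\gamma\alpha\ne\pm\alpha$. Then $\alpha,\beta,\gamma$ lie in one plane and are pairwise non-proportional. Fix $\lambda\in X_\bullet$. For every $n\in\Z$ we can write
\[
\lambda+n\beta^\vee=\lambda'+j\gamma^\vee+i\alpha^\vee
\]
with $i,j\in\Z$ and with $\lambda'$ in a finite set independent of $n$. By Proposition \ref{prop:max}, the weights at this point lie in the convex hull of the weights at $\lambda'+j\gamma^\vee+i'\alpha^\vee$, for $0\le i'\le a$. These points lie on finitely many $\gamma$-strings. So Lemma \ref{lem:transversal} puts $\wt(A,\lambda+n\beta^\vee)$ within bounded distance of $\mathbb R\gamma$. The same lemma puts it within bounded distance of $\mathbb R\beta$. Hence these weights are bounded, and $\beta$ is good.

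This argument applies to any good root in place of $\alpha$. As $W$ acts transitively on long roots, they are all good. Choose long roots $\beta_i$ forming a basis of $X^\bullet\otimes\mathbb Q$. Let $\Pi$ consist of the sums $\nu+\sum_in_i\beta_i^\vee$, where $0\le n_i\le a$ and $\nu$ runs over representatives of $X_\bullet/\sum_i\Z\beta_i^\vee$. Now apply Proposition \ref{prop:max} to each $\beta_i$ in turn.
\end{proof}

\begin{theorem}\label{thm:existence}
The filtration of Theorem \ref{thm:A} exists, with all $A_k$ of amplitude in $[-a,0]$.
\end{theorem}
\begin{proof}
By Lemma \ref{lem:uniform} for $E$ and $E^\vee$, there are integers $k_-\le k_+$ such that $E$ has level $\ge k_-$ and $\le k_+$ on every $\alpha$-string. Apply Proposition \ref{prop:split} with $Z=\Gr$ and $k=k_+$. By Lemma \ref{lem:roots}, $A_{k_+}=F\otimes\cL^{-k_+}$ has level zero. The quotient $Q$ has level $\le k_+-1$ on every string, and still level $\ge k_-$ by (iii).

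Repeat this with $Q$. After finitely many steps we reach a complex of level $\le k_--1$ and $\ge k_-$ on every string. Almost all of its fibers on each string vanish, so it is zero by Lemma \ref{lem:far}.
\end{proof}

\subsection{Semiorthogonality and equivariance}

\subsubsection{Vanishing at negative level.}
Put $X_n=\Gr_{\le2n\rho^\vee}$. These varieties exhaust $\Gr$.

\begin{proposition}\label{prop:vanishing}
Let $A\in\cA$, $k>0$ and $m\in\Z$. Then $H^{\le m}(X_n,A\otimes\cL^{-k})=0$ for all $n\gg0$. In particular, $\RG(\Gr,A\otimes\cL^{-k})=0$.
\end{proposition}
\begin{proof}
Let $A$ have amplitude in $[-a,0]$, and put $\mu=2n\rho^\vee$ and $P=A\otimes\cL^{-k}$. Grade by the cocharacter $\pm2\rho^\vee$, with the sign for which $\cL$ has positive weight at $t^\mu$. This weight is $\delta n$ for a constant $\delta>0$, and it is the largest weight of $\cL$ on $X_n$.

The semi-infinite orbit through $t^\nu$ meets $X_n$ in codimension $\langle\rho,\mu-\nu\rangle$ by \cite[Theorem 3.2]{MV07}. Let $U\subset X_n$ be the open union of these intersections for $\langle\rho,\mu-\nu\rangle\le m+a$. Since $X_n$ is Cohen--Macaulay, $H^{\le m}(X_n,P)$ injects into $H^{\le m}(U,P)$.

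We compute the latter on an equivariant resolution of $X_n$. The preimage of $U$ is an open union of Bia{\l}ynicki-Birula strata on which functions have nonpositive weights. By Recollection \ref{rec:morse}, the weights of $H^\bullet(U,P)$ are bounded above by the weights of $P$ at the fixed points of $U$. These are at most $-k\delta n+C$, with $C$ independent of $n$.

The same argument at $t^{-\mu}$ gives the lower bound $k\delta n-C$ for the weights of $H^{\le m}(X_n,P)$. For large $n$ no weight satisfies both bounds.
\end{proof}

The category $\cA$ is closed under cones, tensor products and duals. So Proposition \ref{prop:vanishing} gives the semiorthogonality in Theorem \ref{thm:A}, and with it the uniqueness of the filtration. The vanishing holds even before taking $T$-invariants.

\subsubsection{Further symmetries.}
The next argument follows the ideas that semiorthogonal decompositions are rigid under connected groups \cite{KO15} and satisfy descent \cite{Ela12}.

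\begin{proposition}\label{prop:equivariance}
Let $H\supset T$ be an ind-group which is an increasing union of irreducible affine varieties. Suppose that it acts on $\Gr$ and $\cL$, extending the action of $T$. If $E$ is $H$-equivariant, then so is its level filtration.
\end{proposition}
\begin{proof}
It suffices to treat one triangle $F\to E\to Q$ with $F=E_{\ge k}$. Let $H'\subset H(\C)$ be the subgroup of those $h$ for which $h^*F\simeq F$ and $h^*Q\simeq Q$ non-equivariantly.

Let $V\subset H$ be an irreducible variety through $1$. For each large $n$, the condition
\[
\Ext^{\le0}_{X_n}(h^*F,Q)=0=\Ext^{\le0}_{X_n}(F,h^*Q)
\]
is open in $h\in V$, and it holds at $h=1$ by Proposition \ref{prop:vanishing}. So for very general $h\in V$ both groups vanish on $\Gr$. The isomorphism $h^*E\simeq E$ then identifies the two triangles, and $h\in H'$. Given any $g\in H(\C)$, choose $V$ through $1$ and $g^{-1}$. Applying the above to $V$ and $gV$, we find $h$ with $h\in H'$ and $gh\in H'$. Hence $H'=H(\C)$.

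Let $\mathcal D_p$ be the $\infty$-category of triangles of perfect complexes on $H^p\times\Gr$ whose outer terms are isomorphic to $F$ and $Q$ over every closed point of $H^p$. As $H'=H(\C)$, these categories are preserved by the simplicial maps of the action groupoid. By base change and Proposition \ref{prop:vanishing}, $\Ext^{\le0}$ vanishes from the first term of any such triangle to the last term of any other. So the functor taking the middle term is fully faithful on each $\mathcal D_p$. Therefore $\lim_p\mathcal D_p\to\Perf(\Gr/H)$ is fully faithful, and its image consists of the complexes whose restriction to $\Gr$ comes from $\mathcal D_0$. This includes $E$.
\end{proof}

The case $H=T\times\Gm^{\rot}$ completes the proof of Theorem \ref{thm:A}.

\section{Algebraic \texorpdfstring{$K$}{K}-theory as decompletion}\label{sec:K}

\subsection{Classes with finitely many weights}

\begin{recollection}[\cite{HHH05,Low26}]
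Put $K=\Ktop$. Restriction to fixed points embeds $K$ into $\prod_{\lambda\in X_\bullet}\C[T\times\Gm^{\rot}]$. For every root $\beta$ and $j\in\Z$, each $f=(f_\lambda)\in K$ satisfies
\begin{equation}\label{eq:GKM}
f_\lambda\equiv f_{\lambda+j\beta^\vee}\pmod{1-\beta(x)q^{\langle\beta,\lambda\rangle+j}} .
\end{equation}
The ring $\cR$ of \eqref{eq:R} embeds into $K$ by $\Phi\mapsto\big(\Phi(x,q,\lambda(q)x)\big)_\lambda$.
\end{recollection}

Let $K^{\mathrm{fin}}\subset K$ be the subring of those $f$ for which the $f_\lambda$ together involve only finitely many characters of $T$. We put no condition on the powers of $q$. Clearly $\cR\subseteq K^{\mathrm{fin}}$.

\begin{lemma}\label{lem:interpolation}
Each $f\in K^{\mathrm{fin}}$ has the form $f_\lambda=\Phi(x,q,\lambda(q)x)$ for some $\Phi\in\C(q)[T\times T\sslash W]$.
\end{lemma}
\begin{proof}
Fix $\lambda$ and a root $\beta$. Put $m=\langle\beta,\lambda\rangle$ and $z=\beta(x)$. The congruences \eqref{eq:GKM} respect the partition of characters into cosets of $\Z\beta$. In one coset, $f_{\lambda+j\beta^\vee}$ is a fixed character times a polynomial $g_j(z)$ over $\C[q^{\pm1}]$ of degree at most $d$. Here $d$ depends only on $f$.

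By \eqref{eq:GKM}, the polynomials $g_i$ and $g_j$ agree at $z=q^{-m-i-j}$. Lagrange interpolation gives
\[
g_j(z)=\sum_{i=0}^dg_i(q^{-m-i-j})\prod_{\substack{0\le i'\le d\\ i'\ne i}}\frac{zq^{m+j}-q^{-i'}}{q^{-i}-q^{-i'}} .
\]
So $f_{\lambda+j\beta^\vee}$ is a Laurent polynomial in $q^j$ with exponents in $[-d,d]$ and coefficients in $\C(q)[T]$. The simple coroots form a basis of $X_\bullet$. Interpolating in each coordinate, we obtain $\Phi\in\C(q)[T\times T]$ with $f_\lambda=\Phi(x,q,\lambda(q)x)$.

Consider $\Phi(x,q,y)-\Phi(x,q,s_\beta y)$ at $y=\lambda(q)x$. By \eqref{eq:GKM} it is divisible by $1-zq^{m+j}$ for all $j$, so it vanishes. The points $(x,\lambda(q)x)$ are Zariski dense over $\C(q)$. Hence $\Phi$ is $W$-invariant in $y$.
\end{proof}

\begin{lemma}\label{lem:saturated}
Let $\zeta\in\C^\times$. If all components of $\Phi\in\cR$ vanish at $q=\zeta$, then $\Phi\in(q-\zeta)\cR$.
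\end{lemma}
\begin{proof}
If $\zeta$ is not a root of unity, then $\cR/(q-\zeta)=\C[T\times T\sslash W]$, and the points $(x,\lambda(\zeta)x)$ are Zariski dense.

Now let $\zeta$ have order $\ell$. Let $Z_\ell\subset T\times T\sslash W$ be cut out by the numerators of the $b_{j,\ell}$. It is a base change of the $\ell$-th power map of $T\sslash W$, so it is finite, flat and generically \'etale over $T$. Hence it is reduced, and each of its components dominates $T$. Its points are the pairs $(x,\lambda(\zeta)x)$.

If $\ell\nmid\ell'$, the denominator of $b_{j,\ell'}$ does not vanish at $\zeta$. If $\ell\mid\ell'$, the numerator of $b_{j,\ell'}$ lies in the ideal of $Z_\ell$, and $(1-q^{\ell'})/(1-q^\ell)$ does not vanish at $\zeta$. So sending $B_j\mapsto b_{j,\ell}$ defines a surjection
\[
\C[Z_\ell][B_1,\dots,B_{\operatorname{rk}G}]\twoheadrightarrow\cR/(q-\zeta).
\]
Taking the $\lambda$-th component at $q=\zeta$ means evaluating at $(x,\lambda(\zeta)x)\in Z_\ell$ and $B_j=(\partial_\lambda e_j)(x^\ell)$. Here $\partial_\lambda$ is the invariant vector field on $T$ given by $\lambda$. For general $x$ the differentials of the $e_j$ at $x^\ell$ are linearly independent. As $\lambda$ runs over a coset of $\ell X_\bullet$, the values of $(B_j)$ are therefore Zariski dense. So the evaluation points are dense in the reduced scheme $Z_\ell\times\mathbb A^{\operatorname{rk}G}$, which proves the claim.
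\end{proof}

\begin{proposition}\label{prop:fin}
We have $K^{\mathrm{fin}}=\cR$.
\end{proposition}
\begin{proof}
Let $f\in K^{\mathrm{fin}}$. By Lemma \ref{lem:interpolation}, $\varphi(q)f\in\cR$ for some nonzero polynomial $\varphi$. Lemma \ref{lem:saturated} removes the linear factors of $\varphi$ one at a time.
\end{proof}

\subsection{Proof of Theorem \ref{thm:B}}
The class of a level zero complex lies in $K^{\mathrm{fin}}=\cR$. The span of these classes is a subring of $\cR$, so we must check that it contains the generators.

Let $V$ be a representation of $G$ with character $e_V$. Let $\mathcal V$ be the associated universal bundle on $\mathbb P^1\times\Gr$. Its restriction to $\{0\}\times\Gr$ has level zero and class $e_V(y)$. The index complex $\RG(\mathbb P^1,\mathcal V(-\infty))$ has amplitude in $[0,1]$, and its $T$-weights are weights of $V$. So it also has level zero. Its character at $t^\lambda$ is
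\[
\sum_\chi\dim V_\chi\cdot\chi(x)\,\frac{q^{\langle\chi,\lambda\rangle}-1}{1-q}=\frac{e_V(\lambda(q)x)-e_V(x)}{1-q}.
\]
This realizes $-b_{j,1}$.

As observed in \cite{Low26}, $b_{j,\ell}=\psi^\ell(b_{j,1})$ for the Adams operation $\psi^\ell$. In characteristic zero, $\psi^\ell[A]$ is an alternating sum of the classes of hook Schur functors of $A$. These are summands of $A^{\otimes\ell}$, so they have level zero if $A$ does. Thus the level zero classes span $\cR$.

By Theorem \ref{thm:A}, the whole image is $\sum_k\cL^k\cR$. Suppose that $\sum_k\cL^kf_k=0$ with $f_k\in\cR$. For all but finitely many $\lambda$, the terms of this sum involve disjoint sets of characters of $T$ at $t^\lambda$. So each $f_k$ vanishes at almost all fixed points, and $f_k=0$ by Zariski density. The sum is therefore direct.\qed

\section{Perfect complexes on the moduli stack of bundles}\label{sec:bun}

\subsection{The level filtration}
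Let $\Sigma$ be the curve, and fix $p\in\Sigma$.

\begin{recollection}[\cite{LS97,Sor99}]
Let $\mathcal P$ be a $T$-bundle of degree zero on $\Sigma$, trivialized on the formal disc at $p$. Modifying the induced $G$-bundle at $p$ gives a map $u_{\mathcal P}\colon\Gr\to\Bun_G$. It identifies $\Bun_G$ with $\Gr/\Gamma_{\mathcal P}$, where $\Gamma_{\mathcal P}\supset T$ is the automorphism group of the induced $G$-bundle on $\Sigma-p$. This group is isomorphic to $G(\Sigma-p)$, which is an increasing union of irreducible affine varieties. The line bundle $\cL$ descends to $\Bun_G$.
\end{recollection}

The map $u_{\mathcal P}$ sends $t^\lambda$ to a $T$-bundle which we denote by $\mathcal P(\lambda)$. Every $T$-bundle has this form for some $\mathcal P$ and $\lambda$. The bundles $\mathcal P$ are parametrized by the abelian variety $\mathcal J=\mathrm{Jac}(\Sigma)\otimes X_\bullet$.

Call a bounded complex $A$ on $\Bun_G$ \emph{$\mathcal P$-finite} if $u_{\mathcal P}^*A$ has level zero. By Theorem \ref{thm:existence} and Proposition \ref{prop:equivariance}, every bounded complex on $\Bun_G$ has a filtration with graded pieces $\cL^k\otimes A_k$, where the $A_k$ are $\mathcal P$-finite.

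\begin{lemma}\label{lem:allT}
If $A$ is $\mathcal P$-finite for one $\mathcal P$, then only finitely many characters occur in the fibers of $A$ at all $T$-bundles.
\end{lemma}
\begin{proof}
For each $\lambda$, the weights of $A$ at $\mathcal P'(\lambda)$ are among those at $\mathcal P(\lambda)$ for all $\mathcal P'$ in an open neighborhood of $\mathcal P$ in $\mathcal J$. So a $\mathcal P$-finite complex is $\mathcal P'$-finite for very general $\mathcal P'$.

Let $\mathcal P''\in\mathcal J$ be arbitrary, and filter $A$ by pieces $\cL^k\otimes A_k$ with each $A_k$ being $\mathcal P''$-finite. For very general $\mathcal P'$, both $A$ and all the $A_k$ are $\mathcal P'$-finite. Uniqueness of the level filtration of $u_{\mathcal P'}^*A$ gives $A_k=0$ for $k\ne0$. So $A$ is $\mathcal P''$-finite.

By Lemma \ref{lem:roots}, all weights of $A$ therefore lie in the convex hull of its weights at the bundles $\mathcal P''(\nu)$, for $\mathcal P''\in\mathcal J$ and $\nu\in\Pi$. These bundles form a family of finite type, so they contribute finitely many weights.
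\end{proof}

This proves that the filtration in Theorem \ref{thm:C} exists.

\subsection{Finiteness of cohomology}
Let $A$ be as in Lemma \ref{lem:allT}. It remains to study $\RG(\Bun_G,\cL^k\otimes A)$.

\subsubsection{Negative level.}
Let $k<0$. By Proposition \ref{prop:vanishing}, the pullback of $\cL^k\otimes A$ to each $\Gamma_{\mathcal P}^{\,i}\times\Gr$ has no cohomology. By descent, $\RG(\Bun_G,\cL^k\otimes A)=0$. This also gives the uniqueness of the filtration.

\subsubsection{Nonnegative level.}
Let $k\ge0$. We use the following computation from \cite[\S1]{TW09}, which is based on \cite{Tel00}.

The Shatz strata of $\Bun_G$ are indexed by a discrete set of dominant rational coweights $\xi$. Each retracts to the stack $\mathcal M_\xi$ of semistable bundles of type $\xi$ for the Levi subgroup $G_\xi$. Local cohomology of a perfect complex $P$ along the stratum is filtered by the cohomology of $P\otimes\mathcal E_\xi$ on $\mathcal M_\xi$. Here $\mathcal E_\xi$ is a shift of a determinant line bundle tensored with a symmetric algebra. Only the part of weight zero for the central cocharacter $\xi$ contributes.

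Choose the sign so that $\cL$ has $\xi$-weight $|\xi|^2$, for the normalized invariant form. Then the determinant line bundle has weight $h^\vee|\xi|^2+O(|\xi|)$, where $h^\vee$ is the dual Coxeter number. The symmetric algebra is generated by a perfect complex with positive weights. In particular, the weight zero part is a perfect complex on $\mathcal M_\xi$. As this stack has a projective good moduli space, each stratum contributes a finite-dimensional space.

Now take $P=\cL^k\otimes A$. Every $G_\xi$-bundle has a Borel reduction, and so degenerates through $G_\xi$-bundles to a $T$-bundle. By semicontinuity and Lemma \ref{lem:allT}, the $\xi$-weights of $A$ on $\mathcal M_\xi$ have the form $\langle\chi,\xi\rangle$, with $\chi$ in a finite set independent of $\xi$. All weights of $P\otimes\mathcal E_\xi$ are therefore at least
\[
(k+h^\vee)|\xi|^2-O(|\xi|).
\]
This is positive for all but finitely many $\xi$. So only finitely many strata contribute, and $\RG(\Bun_G,P)$ is finite-dimensional. This completes the proof of Theorem \ref{thm:C}.\qed

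\begin{thebibliography}{HHH05}

\bibitem[Bei78]{Bei78} A.~Beilinson, \emph{Coherent sheaves on $\mathbb P^n$ and problems of linear algebra}, Funct. Anal. Appl. 12 (1978).

\bibitem[Ela12]{Ela12} A.~Elagin, \emph{Descent theory for semiorthogonal decompositions}, Sb. Math. 203 (2012).

\bibitem[HHH05]{HHH05} M.~Harada, A.~Henriques, T.~Holm, \emph{Computation of generalized equivariant cohomologies of Kac--Moody flag varieties}, Adv. Math. 197 (2005).

\bibitem[HLP23]{HLP23} D.~Halpern-Leistner, A.~Preygel, \emph{Mapping stacks and categorical notions of properness}, Compos. Math. 159 (2023).

\bibitem[KO15]{KO15} K.~Kawatani, S.~Okawa, \emph{Nonexistence of semiorthogonal decompositions and sections of the canonical bundle}, arXiv:1508.00564.

\bibitem[KS09]{KS09} M.~Kashiwara, M.~Shimozono, \emph{Equivariant $K$-theory of affine flag manifolds and affine Grothendieck polynomials}, Duke Math. J. 148 (2009).

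\bibitem[Kum02]{Kum02} S.~Kumar, \emph{Kac--Moody groups, their flag varieties and representation theory}, Progr. Math. 204, Birkh\"auser, 2002.

\bibitem[L\"ow26]{Low26} J.~L\"owit, \emph{Equivariant $K$-theory ring of the affine Grassmannian as deformation to normal cone}, arXiv:2609.12889.

\bibitem[LS97]{LS97} Y.~Laszlo, C.~Sorger, \emph{The line bundles on the moduli of parabolic $G$-bundles over curves and their sections}, Ann. Sci. \'Ec. Norm. Sup\'er. 30 (1997).

\bibitem[MV07]{MV07} I.~Mirkovi\'c, K.~Vilonen, \emph{Geometric Langlands duality and representations of algebraic groups over commutative rings}, Ann. of Math. 166 (2007).

\bibitem[PT14]{PT14} I.~Penkov, A.~S.~Tikhomirov, \emph{On the Barth--Van de Ven--Tyurin--Sato theorem}, arXiv:1405.3897.

\bibitem[Sor99]{Sor99} C.~Sorger, \emph{On moduli of $G$-bundles over curves for exceptional $G$}, Ann. Sci. \'Ec. Norm. Sup\'er. 32 (1999).

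\bibitem[Tel00]{Tel00} C.~Teleman, \emph{The quantization conjecture revisited}, Ann. of Math. 152 (2000).

\bibitem[TW09]{TW09} C.~Teleman, C.~Woodward, \emph{The index formula for the moduli of $G$-bundles on a curve}, Ann. of Math. 170 (2009).

\bibitem[Wit84]{Wit84} E.~Witten, \emph{Holomorphic Morse inequalities}, Teubner-Texte Math. 70 (1984).

\bibitem[Wu03]{Wu03} S.~Wu, \emph{On the instanton complex of holomorphic Morse theory}, Comm. Anal. Geom. 11 (2003).

\bibitem[Zhu17]{Zhu17} X.~Zhu, \emph{An introduction to affine Grassmannians and the geometric Satake equivalence}, IAS/Park City Math. Ser. 24 (2017).

\end{thebibliography}

\end{document}
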